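\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathbf i}
\newcommand{\cc}{\mathsf c}
\newcommand{\vs}{\varsigma}
\newcommand{\Mb}{\overline M}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf Double Hodge Integrals of Elliptic Curves as Configuration Space Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
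Zhou showed that the stationary Gromov--Witten series of an elliptic curve are integrals of a quotient of theta functions over configuration spaces of the mirror curve. We extend this to all descendent invariants, with even or odd insertions and with two Hodge classes, that is, to the full equivariant theory of $\E\times\mathbb C^2$. The integrand is built from the $\beta$-th power of the same quotient, where $-\beta$ is the ratio of the equivariant weights. The answer is a sum of periods over set partitions. The case of point insertions at $\beta=1$ is Zhou's integral formula.
\end{abstract}
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The stationary Gromov--Witten (GW) theory of an elliptic curve has closed formulas in all genera. Localization on a threefold containing the curve brings in two Hodge classes, and then the general methods give only an algorithm. The purpose of this paper is to give a formula in that case.

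\subsection{Review on GW generating series and Hodge classes}

Let $\E$ be an elliptic curve and $\omega$ the class of a point. Let $E=\mathbb C^*/q^{\mathbb Z}$ be the mirror curve, with coordinate $e^x$, and put
\[
\vs(x)=e^{x/2}-e^{-x/2},\qquad
\theta(x)=\vs(x)\prod_{k\ge1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2},\qquad
(q)_\infty=\prod_{k\ge1}(1-q^k).
\]
The stationary $n$-point function $F_n(z_1,\dots,z_n)$ of $\E$ was computed in \cite{BO,OP1}. Zhou \cite[Theorems 1.1 and 1.2]{Z1} evaluated an integral over ordered $A$-cycles in $\mathsf{Conf}_n(E)$ as a sum over partitions and identified it with $F_n$:
\begin{equation}\label{zhou}
(q)_\infty F_n=\int_{A^n}\prod_i\frac1{\theta(z_i)}\prod_{i<j}
\frac{\theta(x_i^+-x_j^+)\,\theta(x_i^--x_j^-)}{\theta(x_i^+-x_j^-)\,\theta(x_i^--x_j^+)}
\prod_i\frac{dx_i}{2\pi\ii},\qquad x_i^\pm=x_i\pm\frac{z_i}2 .
\end{equation}
The papers \cite{Z2,SZ} develop this description of the stationary series.

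The other invariants of $\E$ can be reduced to stationary ones. Non-stationary insertions are removed by the Virasoro constraints \cite{OP2}, solved explicitly in \cite{Bur}. Hodge classes are removed, one Chern character at a time, by the equations of \cite{FP}; see \cite{Pix}. Oberdieck and Pixton \cite{OPi} write the GW classes with point insertions as graph sums of double ramification cycles. Hodge integrals of $\E$ and their relation to quasi-Jacobi forms are studied in \cite{Sch}, in connection with $\mathbb P^2\times\E$. We know of no earlier closed formula for the general double Hodge series, which we now define.

Let $\Lambda(s)=\sum_ks^k\lambda_k$, and let $\cc$ be a finite product of classes $\Lambda(s)$. Fix $\beta\neq0$ and put $\hbar=\beta u^2$. For $\gamma_i\in H^*(\E)$ and positive integers $m_i$, set
\begin{equation}\label{defF}
F^{\circ}(\gamma;m)=\sum_{g,d\ge0}\hbar^{g-1}q^d\int_{[\Mb_{g,n}(\E,d)]^{\rm vir}}\cc\,\prod_{i=1}^n\frac{\beta u\,m_i\,\mathrm{ev}_i^*\gamma_i}{1-m_i\psi_i}.
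\end{equation}
The unstable terms are defined by the usual rules
\begin{equation}\label{unst}
\int_{\Mb_{0,1}}\frac1{1-m\psi}=\frac1{m^2},\qquad
\int_{\Mb_{0,2}}\frac1{(1-m_1\psi_1)(1-m_2\psi_2)}=\frac1{m_1+m_2}.
\end{equation}
The disconnected series $F(\gamma;m)$ is the sum, over set partitions of the markings, of products of connected series with Koszul signs. We write $F^\beta$ for $F$ when
\begin{equation}\label{double}
\cc=\Lambda(-1)\Lambda(1/\beta).
\end{equation}
Up to normalization, this is the theory of $\E\times\mathbb C^2$ with weights $(1,-\beta)$. Each stable term of \eqref{defF} is a polynomial in $m_i$ and $\beta^{\pm1}$. Hence the series $F^\beta$ with $0<\beta<1$ determine every integral $\int\lambda_a\lambda_b\prod_i\psi_i^{k_i}\mathrm{ev}_i^*\gamma_i$. At $\beta=1$, Mumford's relation gives $\cc=1$, so $F^1(\omega,\dots,\omega;m)=(q)_\infty F_n(m_1u,\dots,m_nu)$.

\subsection{Configuration space integrals and sums over partitions}

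When all $z_i$ equal $u$, the integrand of \eqref{zhou} in $N$ variables is
\begin{equation}\label{Theta}
\Theta_N=\theta(u)^{-N}\prod_{i<j}\Delta(x_i-x_j),\qquad
\Delta(x)=\frac{\theta(x)^2}{\theta(x+u)\theta(x-u)}.
\end{equation}
The two Hodge classes turn out to replace $\Theta_N$ by $\Theta_N^\beta$. A marking with parameter $m$ becomes a cluster of $m$ points $x+uy_1,\dots,x+uy_m$, where $y_1<\dots<y_m$ and $\sum y_k=0$. The shape of the cluster is integrated against
\begin{equation}\label{mu}
d\mu_m=\frac1{Z_m}\prod_{k=2}^m\frac{\sin(\pi\beta\nu_k)}{\pi}\prod_{k<l}\Big|1-\frac1{(y_k-y_l)^2}\Big|^{-\beta}dy,
\qquad Z_m=\frac{m^{m(1-\beta)}\,\Gamma(m\beta)}{m!\,\Gamma(\beta)^m}.
\end{equation}
Here $\nu_k=\#\{l<k: y_k-y_l<1\}$ and $dy=\prod_{k\ge2}d(y_k-y_{k-1})$. This produces an explicit series $\varphi^\beta_m$ of functions on $\mathsf{Conf}_n(E)$. Each set partition $P$ of $[n]$ defines a period $\langle P,\varphi_m^\beta\rangle$, by taking residues within the blocks and one $A$-cycle integral for each block. The definitions are in Section \ref{secconstr}.

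\begin{thm}\label{main1}
Let $0<\beta<1$. For all $\gamma_1,\dots,\gamma_n\in H^*(\E)$ and all positive integers $m_1,\dots,m_n$,
\begin{equation}\label{eqmain1}
F^\beta(\gamma;m)=\sum_{P\in\Pi_{[n]}}\Big(\int_{\E^P}\gamma_1\boxtimes\dots\boxtimes\gamma_n\Big)\,\big\langle P,\varphi^\beta_m\big\rangle ,
\end{equation}
where $\E^P\subseteq\E^n$ is the partial diagonal of $P$. In particular,
\[
F^\beta(\omega,\dots,\omega;m)=\int_{A^n}\varphi_m^\beta\,\prod_i\frac{dx_i}{2\pi\ii}.
\]
\end{thm}

As $\beta\to1$, the last formula becomes \eqref{zhou}; see Remark \ref{remone}. For point insertions there is a second formula, which holds for every $\beta>0$ and uses only integrals over compact tori. Let $I_{N_1,\dots,N_r}$ be the integral of $\Theta_N^\beta/\prod_kN_k!$ in which $N_k$ of the points run over the $k$th of $r$ ordered $A$-cycles.

\begin{thm}\label{main2}
Let $\beta>0$. Each $q$-coefficient of $u^{N\beta}I_{N_1,\dots,N_r}$ continues meromorphically to $u=0$, and the expansions there satisfy
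\begin{equation}\label{eqmain2}
\sum_{N_1+\dots+N_r=N}I_{N_1,\dots,N_r}\prod_kw_k^{N_k}
=u^{N(1-\beta)}\sum_{m\vdash N}\frac{F^\beta(\omega,\dots,\omega;m)}{|\mathrm{Aut}\,m|}\prod_i(-1)^{m_i-1}Z_{m_i}\,p_{m_i}(w),
\end{equation}
where $p_j(w)=w_1^j+\dots+w_r^j$.
\end{thm}

For $r\ge N$ the products of power sums are linearly independent, so \eqref{eqmain2} can be solved for each stationary series.

The proof has two parts. First we prove \eqref{eqmain1} for any number of Hodge classes, with an integrand defined by double ramification cycles (Theorem \ref{general}). The inputs are \cite{BSSZ,OPi,Bur,FP}, and the operators involved are those of the quantum double ramification hierarchy of Buryak and Rossi \cite{BR}. Then we compute this integrand for the class \eqref{double} (Theorem \ref{density}). For three or more Hodge classes we do not obtain a closed form of the integrand.

The second part draws on ideas from other subjects. The operator $M$ in \eqref{M} is the quantum intermediate long wave Hamiltonian of \cite{BR}. Up to normalization and scalars in each degree, it is also the divisor operator of \cite{OP3}. Lemma \ref{vertex} is of the same kind as the vertex operator identities for Calogero--Sutherland models \cite{Lan}. Obtaining local conserved quantities from the logarithm of nonlocal ones is an idea of \cite{BLZ}. The product of sines in \eqref{mu} corresponds to a known power sum coefficient of chromatic quasisymmetric functions \cite{SW}.

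\subsection*{Structure of the paper}
Section \ref{secconstr} defines the integrals. Section \ref{sectrace} writes the GW series as traces and derives the sum over partitions. Section \ref{seceval} computes the integrand and proves both theorems. Appendix \ref{app} computes the constant $Z_m$.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item $\Pi_{[n]}$ is the set of partitions of $[n]=\{1,\dots,n\}$. We abbreviate $x_{ij}=x_i-x_j$.
\item $\theta_*(x)=\theta(x)/x$ and $\vs_*(x)=\vs(x)/x$. The values of $\Delta$ and $\Theta_N$ at $q=0$ are $\Delta_0$ and $\Theta_{N,0}$.
\item An $A$-cycle is a circle $\re x=\delta$ in $\mathbb C/2\pi\ii\mathbb Z$, oriented upwards. The symbol $\oint$ means integration over it against $dx/2\pi\ii$. Ordered $A$-cycles have $\delta_1>\dots>\delta_r>\delta_1+\log|q|$.
\end{itemize}

\section{Construction of the pairings}\label{secconstr}

\subsection{Construction of $\varphi_m^\beta$}

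\begin{lem}\label{conv}
For $0<\re\beta<1$, the measure $\mu_m$ is finite, has compact support, and depends holomorphically on $\beta$.
\end{lem}
\begin{proof}
The density vanishes unless all gaps $y_k-y_{k-1}$ are less than $1$. Cauchy's determinant gives $\prod_{k<l}(1-y_{kl}^{-2})^{-1}=\det\big((1+y_{kl})^{-1}\big)$. For real $0<\beta<1$, the density is therefore bounded by a multiple of
\[
\sum_{\sigma\in\mathfrak S_m}\prod_k|1+y_k-y_{\sigma(k)}|^{-\beta}.
\]
Along each cycle of $\sigma$, the numbers $1+y_k-y_{\sigma(k)}$ have mean $1$. One of them is at least $1$, and its factor may be dropped. The remaining differences are linearly independent, so the bound is locally integrable. Dominated convergence gives the assertions for complex $\beta$.
\end{proof}

The measure $\mu_1$ is the unit mass at $0$. We shall see that every $\mu_m$ has total mass $1$.

\begin{dfn}
For $m=(m_1,\dots,m_n)$, put
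\begin{equation}\label{phi}
\varphi_m^\beta=\int\prod_{i<j}\prod_{k,l}\Delta\big(x_{ij}+uy^i_k-uy^j_l\big)^\beta\;
\prod_i\bigg(\prod_{k,l=1}^{m_i}\frac{\theta_*(uy^i_{kl})}{\theta_*(uy^i_{kl}+u)}\bigg)^{\beta}\frac{d\mu_{m_i}(y^i)}{m_iu}.
\end{equation}
Each quantity raised to the power $\beta$ is expanded as a power series in $u$ with constant term $1$.
\end{dfn}

Thus $\varphi_m^\beta$ is a Laurent series in $u$. Its coefficients are elliptic functions of $x_1,\dots,x_n$ with poles only on the diagonals.

\subsection{Construction of the periods}

Let $S\subseteq[n]$ have $k$ elements, and let $s=\max S$. Choose distinct integers $t_i$, $i\in S$, with $\sum_{i\in S} m_it_i=0$. Define
\begin{equation}\label{R}
\mathcal R_S\varphi=\sum_{\sigma}\frac{\Res_{x_{\sigma_1}=x_s}\cdots\Res_{x_{\sigma_{k-1}}=x_s}}{(t_{\sigma_1}-t_{\sigma_2})\cdots(t_{\sigma_{k-1}}-t_{\sigma_k})}
\bigg(\frac{(\sum_{i\in S}m_it_ix_i)^{k-1}}{(k-1)!}\,\varphi\bigg),
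\end{equation}
where $\sigma$ runs over the orderings of $S$ with $\sigma_k=s$. For $k=1$ this is the identity.

\begin{dfn}
For $P\in\Pi_{[n]}$, the function $(\prod_{S\in P}\mathcal R_S)\varphi$ has one variable for each block. The period $\langle P,\varphi\rangle$ is its integral over ordered $A$-cycles, averaged over the orderings of the blocks.
\end{dfn}

Such averages were studied in \cite{LZ}. For our integrands, the period does not depend on the $t_i$, by Lemma \ref{residue}.

\subsection{The integrals $I_{N_1,\dots,N_r}$}

Let $u>0$ and choose $\delta_k-\delta_{k+1}>u$. Define, coefficientwise in $q$,
\[
I_{N_1,\dots,N_r}=\frac1{N_1!\cdots N_r!}\oint\!\cdots\!\oint\Theta_N^\beta ,
\]
with $N_k$ variables on the circle $\re x=\delta_k$. To fix the branch, write $\Theta_N=\Theta_{N,0}(1+O(q))$. The factors $\vs(u)^{-\beta}$ are positive, and $\Delta_0^\beta\geq0$ for two points on the same circle. For two points on different circles, we take principal branches in
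\begin{equation}\label{cross}
\Delta_0(x)^\beta=(1-e^{-x})^{2\beta}(1-e^{u-x})^{-\beta}(1-e^{-u-x})^{-\beta},\qquad \re x>\re u .
\end{equation}

\section{GW generating series as traces}\label{sectrace}

In this section $\cc$ is any finite product of classes $\Lambda(s)$.

\subsection{Double ramification operators}

On $\mathcal F=\mathbb C[J_{-1},J_{-2},\dots]$ put $J_a=\beta a\,\partial/\partial J_{-a}$ for $a>0$. Let $L$ be the degree operator, with $\deg J_{-a}=a$, and let $\mathcal F_d$ be its eigenspaces. Put
\[
J(x)=\sum_{a\ne0}J_ae^{-ax},\qquad \langle X\rangle_q=(q)_\infty\Tr q^LX .
\]
An operator lowering the degree by $a$ has a unique normally ordered expansion
\[
X=\sum_{k\geq 0}\frac1{k!}\sum_{b_1+\dots+b_k=a}X(b)\,\no{J_{b_1}\cdots J_{b_k}},\qquad b_j\neq0,
\]
with symmetric coefficients $X(b)$. We call these its \emph{symbols}.

A \emph{local field} $\phi(x)=\sum_a\phi_ae^{-ax}$ is a Laurent series in $u$ whose coefficients are normally ordered differential polynomials in $J(x)$. Its symbols are polynomials in $b$ at each order in $u$. By Wick's theorem, a product of local fields continues meromorphically from $\re x_1>\re x_2>\cdots$, and the continuation does not depend on the order of the factors. Hence
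\begin{equation}\label{ope}
[\phi_a,\phi'_{a'}]=\oint_{x'}\Res_{x=x'}e^{ax+a'x'}\phi(x)\phi'(x').
\end{equation}
In particular, the symbols of this commutator are polynomial in $a,a',b$ at each order in $u$.

For a nonempty finite set $S$, integers $a=(a_i)_{i\in S}$ and positive integers $(m_i)_{i\in S}$, define
\begin{equation}\label{GS}
G_S(a)=\sum_{g,k\ge0}\frac{\hbar^{g-1}u^k}{k!}\sum_{\sum b_j=\sum a_i}\bigg(\int_{\DR_g(-a,b)}\cc\prod_{i\in S}\frac{\beta um_i}{1-m_i\psi_i}\bigg)\no{J_{b_1}\cdots J_{b_k}} ,
\end{equation}
using \eqref{unst} for the unstable terms. For one marking we write $G_a(m)$. Then
\[
G_a(m)=\frac{\delta_{a,0}}{mu}+J_a+O(u),\qquad J_0:=0,
\]
and the first two terms are the unstable ones. The double ramification cycle $\DR_g$ is polynomial in its arguments, by a theorem of Pixton and Zagier (see \cite[Proposition 1]{OPi} and \cite{Spe}). So $G(m;x)=\sum_aG_a(m)e^{-ax}$ is a local field. More generally, $G_S(a)$ is a mode of a local field depending polynomially on $a$. Finally, put
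\[
H=\sum_{g\geq0,\,k\ge2}\frac{\hbar^{g-1}u^k}{k!}(2g-2+k)\sum_{\sum b_j=0}\Big(\int_{\DR_g(b)}\cc\Big)\no{J_{b_1}\cdots J_{b_k}} .
\]

The next lemma is the splitting formula of \cite{BSSZ} in operator form. Part (ii) is the recursion of \cite{BR}.

\begin{lem}\label{split}
(i) Put $t_i=a_i/m_i$. For distinct $i,j\in S$,
\[
(t_i-t_j)\,G_S=\sum_{S=S'\sqcup S'',\ i\in S',\ j\in S''}[G_{S'},G_{S''}].
\]
(ii) For $a\ne0$, one has $a\,u\partial_uG_a(m)=m\,[G_a(m),H]$.
\end{lem}
\begin{proof}
Let $r=2g-2+n$ and $c_s\neq0$. By \cite[Theorem 4]{BSSZ},
\begin{equation}\label{bssz}
r\,c_s\psi_s\,\DR_g(c_1,\dots,c_n)=\sum r_*\,\frac{k_1\cdots k_p}{p!}\,\DR_{g'}(c_{I'},-k)\boxtimes\DR_{g''}(c_{I''},k).
\end{equation}
The sum is over $I'\sqcup I''=[n]$, $p\ge1$, positive $k_1,\dots,k_p$, and $g'+g''+p-1=g$. The two stable vertices are glued along $p$ edges. If $r',r''$ are their values of $r$, then $r_*=r''$ for $s\in I'$, and $r_*=-r'$ for $s\in I''$. The class $\cc$ restricts to the product of the classes on the vertices. By Wick's theorem, gluing corresponds to the operator product with the vertex $I''$ on the left.

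For (i), first assume $a_i,a_j\neq0$. Subtract the formulas \eqref{bssz} for $s=i$ and $s=j$, and use $r=r'+r''$. This shows that inserting $a_i\psi_i-a_j\psi_j$ in the stable part of $G_S$ gives the sum of the commutators of the stable parts. Now
\[
a_i\psi_i\frac{\beta um_i}{1-m_i\psi_i}=t_i\frac{\beta um_i}{1-m_i\psi_i}-\beta ua_i .
\]
Inserting $\beta ua_i$ gives the commutator of $J_{a_i}$ with the stable part of $G_{S\setminus i}$, and likewise for $j$. For $|S|=2$ there remains $[J_{a_i},J_{a_j}]=\beta a_i\delta_{a_i+a_j,0}$. This is $t_i-t_j$ times the unstable term $\delta_{a_i+a_j,0}\,\beta m_im_j/(m_i+m_j)$. Thus (i) holds when $a_ia_j\ne0$. Both sides have polynomial symbols, so it holds for all $a$.

For (ii), the power of $u$ in a term of $G_a(m)$ is $r=2g-1+k$. The terms with a positive power of $\psi$ are therefore given by \eqref{bssz}. The terms without $\psi$ give $m[J_a,H]$.
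\end{proof}

The first half of the following proof is an operator version of \cite[Theorem 2]{BSSZ}.

\begin{lem}\label{residue}
One has $G_S(0)=\oint\mathcal R_S\prod_{i\in S}G(m_i;x_i)$.
\end{lem}
\begin{proof}
Take $t_i$ as in \eqref{R}, and put $a_i=m_it_i$. In the free algebra on letters $g_i$, let
\[
L_S=\sum_{\sigma}\frac{g_{\sigma_1}\cdots g_{\sigma_k}}{(t_{\sigma_1}-t_{\sigma_2})\cdots(t_{\sigma_{k-1}}-t_{\sigma_k})},
\]
summed over all orderings of $S$. These elements satisfy the recursion of Lemma \ref{split}(i). Indeed, a word occurs on the right once for each cut between the letters $i$ and $j$, and the missing denominators telescope. By induction, $L_S$ is a Lie polynomial, and it specializes to $G_S(a)$ under $g_i\mapsto G_{a_i}(m_i)$.

The brackets $[g_{\sigma_1},[\dots,[g_{\sigma_{k-1}},g_s]]]$ span the multilinear Lie polynomials, and each contains exactly one word ending in $g_s$. Thus $L_S$ is the sum of these brackets, each with the coefficient of its word. Replace $t$ by $\varepsilon t$, for a nonzero integer $\varepsilon$, and apply \eqref{ope}:
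\[
\varepsilon^{k-1}G_S(\varepsilon a)=\oint\sum_{\sigma_k=s}\frac{\Res_{x_{\sigma_1}=x_s}\cdots\Res_{x_{\sigma_{k-1}}=x_s}}{\prod_l(t_{\sigma_l}-t_{\sigma_{l+1}})}\;e^{\varepsilon\sum a_i(x_i-x_s)}\prod_{i\in S}G(m_i;x_i).
\]
At each order in $u$, both sides are polynomials in $\varepsilon$. Compare the coefficients of $\varepsilon^{k-1}$.
\end{proof}

\subsection{The trace formula}

Choose $\mathsf a,\mathsf b\in H^1(\E)$ with $\mathsf{ab}=\omega$. Put $\bt_k=\tau_k+\xi_k\mathsf a+\eta_k\mathsf b+\tau_k'\omega$, where $\xi_k,\eta_k$ are odd variables, and write $\partial_k=\partial/\partial\tau_k$. Using only stable terms, define
\begin{align*}
\mathcal Z&=\exp\sum_{g,n,d}\frac{\hbar^{g-1}q^d}{n!}\int_{[\Mb_{g,n}(\E,d)]^{\rm vir}}\cc\prod_{i=1}^n\sum_l\psi_i^l\,\mathrm{ev}_i^*\bt_l,\\
\mathbf G(\tau)&=\sum_{n\geq1,\,g,\,k}\frac{\hbar^{g-1}u^k}{n!\,k!}\sum_{\sum b_j=0}\Big(\int_{\DR_g(0^n,b)}\cc\prod_{i=1}^n\sum_l\tau_l\psi_i^l\Big)\no{J_{b_1}\cdots J_{b_k}} .
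\end{align*}

\begin{prop}\label{trace}
One has $\mathcal Z=\Tr q^L\exp\int_\E\mathbf G(\bt)$.
\end{prop}
\begin{proof}
\emph{Step 1: even insertions.} We use the degeneration formula of \cite[Section 1.4]{OPi}. It writes the genus $g$ GW class with $n$ insertions $\omega$, summed over degrees, as a sum over stable graphs with $n$ vertices, each carrying one marking. The half-edges have nonzero integer weights, which are opposite along each edge and sum to zero at each vertex. The contributions are as follows.
\begin{itemize}
\item A vertex contributes its double ramification cycle, with weight $0$ at the marking.
\item An edge between vertices $i<j$, with weight $b$ at $i$, contributes $b/(1-q^b)$.
\item A loop with weights $\pm b$ contributes $|b|q^{|b|}/(1-q^{|b|})$.
\end{itemize}
The product is pushed forward by the gluing map and divided by the number of automorphisms.

Insertions of $1$ are obtained by pullback under forgetful maps, which distributes new markings of weight $0$ over the vertices. The resulting rule also holds in genus zero, by inspection. Invariants whose insertions are all $1$ vanish by translation invariance. Up to a factor $\beta$, the two edge contributions are $\langle J_bJ_{-b}\rangle_q$ and $\langle\no{J_bJ_{-b}}\rangle_q$. Wick's theorem therefore gives
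\begin{equation}\label{even}
\mathcal Z|_{\xi=\eta=0}=\Tr q^L\exp\sum_k\tau'_kX_k,\qquad X_k:=\partial_k\mathbf G(\tau).
\end{equation}
The $X_k$ commute, by Lemma \ref{split}(i) at $a=0$.

\emph{Step 2: the shape of $\mathcal Z$.} We claim that there are $f_\rho\in\mathbb C((u))[[\tau]]$, indexed by integer partitions $\rho$, such that
\begin{equation}\label{shape}
\mathcal Z=\sum_\rho q^{|\rho|}\exp\int_\E f_\rho(\bt),
\end{equation}
and such that the vectors $(\partial_kf_\rho(0))_k$ are pairwise distinct.

First let $\cc=1$. Define $e_k(\rho)$ by $\sum_{i\ge1}e^{z(\rho_i-i+1/2)}=z^{-1}+\sum_{k\geq0} e_k(\rho)z^{k+1}$. These numbers determine $\rho$. By \cite{OP1}, the stationary part of $\mathcal Z$ is
\[
\sum_\rho q^{|\rho|}\exp\sum_k\hbar^{k/2}e_k(\rho)\tau'_k .
\]
The genus zero potential is $\int_\E f^{\rm pt}(\bt)$, where $f^{\rm pt}$ is the genus zero potential of a point. By \cite[Theorem 2.1]{Bur}, the potential in positive genus is the stationary one evaluated at $\tau'_k=\int_\E(\partial_0^{k+2}f^{\rm pt})(\bt)$. So \eqref{shape} holds with
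\begin{equation}\label{initial}
f_\rho=\hbar^{-1}f^{\rm pt}+\sum_{k\ge0}\hbar^{k/2}e_k(\rho)\,\partial_0^{k+2}f^{\rm pt}.
\end{equation}

In general, write $\log\cc=\sum_{l\geq1}\kappa_l\frac{(2l)!}{B_{2l}}\mathrm{ch}_{2l-1}$, in terms of the Bernoulli numbers and the Chern character of the Hodge bundle. Replace $\cc$ by $\cc^s$. By \cite[Proposition 2]{FP},
\[
\partial_s\mathcal Z=\sum_l\kappa_l\Big(\partial_{2l}-\sum_i\bt_i\cdot\frac{\partial}{\partial\bt_{i+2l-1}}+\frac\hbar2\sum_{i+j=2l-2}(-1)^iD_{ij}\Big)\mathcal Z,
\]
where the second order operator $D_{ij}$ inserts the diagonal class of $\E^2$ with descendents $\psi^i,\psi^j$. This operator multiplies $\exp\int_\E f(\bt)$ by
\[
\int_\E(\partial_if\,\partial_jf)(\bt)+\int_\E c_1(T\E)\,(\partial_i\partial_jf)(\bt),
\]
and the second term is zero. So \eqref{shape} persists if $f_\rho$ evolves from \eqref{initial} by
\[
\partial_sf=\sum_l\kappa_l\Big(\partial_{2l}f-\sum_i\tau_i\partial_{i+2l-1}f+\frac\hbar2\sum_{i+j=2l-2}(-1)^i\partial_if\,\partial_jf\Big).
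\]
Give $\kappa_l$ degree $2l-1$. The coefficient of $u^e\tau_{k_1}\cdots\tau_{k_n}$ in $f_\rho$ vanishes for $e<-2$ and is homogeneous of degree $e+n-1-\sum k_i$. This holds for \eqref{initial} and is preserved by the evolution. Hence we may set $s=1$, and $\partial_kf_\rho(0)=\hbar^{k/2}e_k(\rho)+O(u^{k+1})$. This proves the claim.

\emph{Step 3: odd insertions.} Restrict to $\mathcal F_d$. By \eqref{even} and \eqref{shape}, the trace of any polynomial in the $X_k$ is the sum over $|\rho|=d$ of its values at $X_k=\partial_kf_\rho$. Choose a finite linear combination $X$ of the $X_k$ whose corresponding values $\alpha_\rho$ are distinct at $\tau=0$. These values are the eigenvalues of $X$, and their differences are units. Thus $X$ is diagonalizable over $\mathbb C((u))[[\tau]]$. In its eigenbasis, $X_k$ is diagonal with entries $\partial_kf_\rho$.

Let $D=\sum_l\eta_l\partial_l$. Then
\[
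\int_\E\mathbf G(\bt)=\sum_k\tau'_kX_k-\sum_k\xi_k\,DX_k ,
\]
and the diagonal entries of this operator are $\int_\E f_\rho(\bt)$. Apply $\partial_k$ to $[X_l,X]=0$ and use $\partial_kX_l=\partial_lX_k$. For $\rho\ne\rho'$, this gives
\[
(DX_k)_{\rho\rho'}=D(f_\rho-f_{\rho'})\,\frac{(\partial_kX)_{\rho\rho'}}{\alpha_\rho-\alpha_{\rho'}}.
\]
Expand the trace of a power of $\int_\E\mathbf G(\bt)$ as a sum over closed walks on the set of partitions. Each step $\rho\to\rho'$ with $\rho\neq\rho'$ carries the factor $D(f_\rho-f_{\rho'})$. These factors are odd and sum to zero along the walk, so their product vanishes. Only constant walks contribute, and they give \eqref{shape}.
\end{proof}

\subsection{The sum over partitions}

\begin{thm}\label{general}
Let $\cc$ be any finite product of classes $\Lambda(s)$. Put $\varphi_m=\langle G(m_1;x_1)\cdots G(m_n;x_n)\rangle_q$. Then
\[
F(\gamma;m)=\sum_{P\in\Pi_{[n]}}\Big(\int_{\E^P}\gamma_1\boxtimes\dots\boxtimes\gamma_n\Big)\langle P,\varphi_m\rangle .
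\]
\end{thm}
\begin{proof}
The coefficients of $\varphi_m$ are elliptic functions on $\mathsf{Conf}_n(E)$, by Wick's theorem and the formula $\langle J(x_1)J(x_2)\rangle_q=-\beta(\log\theta)''(x_{12})$.

In Proposition \ref{trace}, put $\bt_k=\sum_i\epsilon_i\,\beta um_i^{k+1}\gamma_i$, where $\epsilon_i$ is a variable with the parity of $\gamma_i$. The unstable terms of \eqref{defF} and of $G_S(0)$ are given by the same scalars. Including them multiplies both sides by the same exponential. Multiply by $(q)_\infty$ and take the coefficient of $\epsilon_1\cdots\epsilon_n$:
\[
F(\gamma;m)=\sum_{P=\{S_1,\dots,S_\ell\}}\Big(\int_{\E^P}\gamma_1\boxtimes\dots\boxtimes\gamma_n\Big)\frac1{\ell!}\sum_{\sigma\in\mathfrak S_\ell}\big\langle G_{S_{\sigma(1)}}(0)\cdots G_{S_{\sigma(\ell)}}(0)\big\rangle_q .
\]
Now apply Lemma \ref{residue} to each block.
\end{proof}

For point insertions, only the partition into singletons contributes. Since the $G_0(m_i)$ commute, no averaging is needed, and
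\begin{equation}\label{stat}
F(\omega,\dots,\omega;m)=\langle G_0(m_1)\cdots G_0(m_n)\rangle_q .
\end{equation}

\section{Evaluation of ordered $A$-cycle integrals}\label{seceval}

From now on, $\cc=\Lambda(-1)\Lambda(1/\beta)$.

\subsection{A differential equation}

We compute $H$ as in \cite{BR}. The cycle $\DR_g(b_1,\dots,b_k)$ has dimension $2g-3+k$, and $\lambda_g^2=0$ for $g\ge1$. So only $(g,k)=(0,3)$ and $k=2$ contribute. The degree $2g-1$ part of $\cc$ is $\frac{1-\beta}\beta(-\beta)^{1-g}\lambda_g\lambda_{g-1}$, and by \cite{CMW},
\[
\int_{\DR_g(b,-b)}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|\,b^{2g}}{2g\,(2g)!}.
\]
It follows that $H=uM-(1-\beta)L$, where
\begin{equation}\label{M}
\beta M=\frac16\sum_{a+b+c=0}\no{J_aJ_bJ_c}+(1-\beta)\sum_{b>0}\frac b2\coth\frac{bu}2\;J_{-b}J_b .
\end{equation}
Let $t\neq0$, and let $X$ lower the degree by $Nt$. With $Y=u^{N(\beta-1)}X$,
\begin{equation}\label{ode}
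t\,\partial_uX=[X,M]\qquad\Longleftrightarrow\qquad t\,\partial_uY=[Y,H/u].
\end{equation}
On each $\mathcal F_d$, the operator $H/u$ is holomorphic at $u=0$, so the second equation is regular there. By Lemma \ref{split}(ii), $G_{mt}(m)$ is its unique power series solution with initial value $J_{mt}$.

We now construct other solutions. Put $x_j^\pm=x_j\pm u/2$ and $\mathsf p_a=\sum_{j=1}^Ne^{-ax_j}$, and set
\[
W(x)=\no{\exp\sum_{j=1}^N\int_{x_j^-}^{x_j^+}J}=\no{\exp\sum_{a\neq0}\frac{\vs(au)}a\,\mathsf p_aJ_a},\qquad V_N=\Theta_{N,0}^\beta\,W .
\]
Wick's theorem gives
\begin{equation}\label{wick}
W(x)W(x')=\prod_{i,j}\Delta_0(x_i-x_j')^\beta\;W(x,x'),\qquad \langle V_N\rangle_q=\Theta_N^\beta ,
\end{equation}
with the branch \eqref{cross}. Let $\zeta=\vs'/\vs$, and put
\[
J_j^\pm=J(x_j^\pm),\qquad
\alpha_j^\pm=\sum_i\zeta(x_{ji}\pm u)-\sum_{i\ne j}\zeta(x_{ji}),\qquad
\Omega_j=\frac{J_j^++J_j^-}2-\beta\,\frac{\alpha_j^+-\alpha_j^-}2 .
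\]

\begin{lem}\label{vertex}
One has $\partial_uV_N=\sum_j\no{\Omega_jV_N}$ and $[V_N,M]=-\sum_j\partial_{x_j}\no{\Omega_jV_N}$.
\end{lem}
\begin{proof}
Direct differentiation gives the first identity. It also gives
\[
\partial_{x_j}V_N=\no{\big(J_j^+-J_j^--\beta(\alpha_j^++\alpha_j^-)\big)V_N}.
\]
Hence $\sum_j\partial_{x_j}\no{\Omega_jV_N}=\no{QV_N}$, where
\begin{align*}
Q={}&\frac12\sum_j\big((J_j^+)^2-(J_j^-)^2\big)+\sum_j\Big(\frac12\partial_{x_j}(J_j^++J_j^-)-\beta\alpha_j^+J_j^+-\beta\alpha_j^-J_j^-\Big)\\
&+\frac{\beta^2}2\sum_j\big((\alpha_j^+)^2-(\alpha_j^-)^2\big)-\frac\beta2\sum_j\partial_{x_j}(\alpha_j^+-\alpha_j^-).
\end{align*}
The last sum vanishes because $\zeta'$ is even.

To simplify the other terms, consider $h(x)=\sum_i\big(\zeta(x-x_i^+)-\zeta(x-x_i^-)\big)$. Near its poles,
\[
\pm h(x_j^\pm+\epsilon)=\epsilon^{-1}-\alpha_j^\pm+h_j^\pm\epsilon+\cdots,\qquad h_j^+-h_j^-=-\partial_{x_j}(\alpha_j^+-\alpha_j^-).
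\]
For $\re x\ll0$ it equals $\sum_{a>0}\vs(au)\mathsf p_ae^{ax}$, and for $\re x\gg0$ it equals $-\sum_{a<0}\vs(au)\mathsf p_ae^{ax}$. The residue theorem on the cylinder, applied to $h^3$, gives $\sum_j(\alpha_j^+)^2=\sum_j(\alpha_j^-)^2$. Applied to $e^{-cx}h^2$, it gives
\[
\sum_j\big(\alpha_j^+e^{-cx_j^+}+\alpha_j^-e^{-cx_j^-}\big)+c\cosh\frac{cu}2\;\mathsf p_c=\Sigma_c,\qquad
\Sigma_c:=\frac{\sgn c}2\sum_{\substack{a+b=c\\ ab>0}}\vs(au)\vs(bu)\,\mathsf p_a\mathsf p_b .
\]
Therefore
\[
Q=\frac12\sum_j\big((J_j^+)^2-(J_j^-)^2\big)-\sum_{c\ne0}\Big(\beta\,\Sigma_c+(1-\beta)\,c\cosh\frac{cu}2\;\mathsf p_c\Big)J_c .
\]

On the other hand, normal ordering of $WM$ replaces $J_{-a}$ in $M$ by $J_{-a}+\beta\vs(au)\mathsf p_a$ for $a>0$. Normal ordering of $MW$ replaces it by $J_{-a}-\beta\vs(au)\mathsf p_a$ for $a<0$. In the difference, the cubic term of $M$ contributes $-\frac12\sum_j((J_j^+)^2-(J_j^-)^2)$ at first order in the shifts, and $\beta\sum_c\Sigma_cJ_c$ at second order. The quadratic term contributes $(1-\beta)\sum_cc\cosh(cu/2)\mathsf p_cJ_c$. The total is $-Q$.
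\end{proof}

For $\re u>0$, $\re\beta>0$ and $t\in\mathbb Z$, define $\Psi_0^t=1$ and
\[
\Psi_N^t=\frac1{N!}\oint\!\cdots\!\oint e^{t\sum x_j}\,V_N,\qquad
\Theta_{N,0}^\beta=e^{-\beta uN^2/2}\,\frac{\prod_{i\ne j}(1-e^{x_{ij}})^\beta}{\prod_{i,j}(1-e^{x_{ij}-u})^\beta}.
\]
Here all points lie on one $A$-cycle, and the branches are principal. The operator $\Psi^t_N$ lowers the degree by $Nt$, and it does not depend on the position of the cycle. By \eqref{wick}, a product $\Psi^t_{N_1}\cdots\Psi^t_{N_r}$ is the corresponding integral over $r$ ordered cycles. In particular,
\begin{equation}\label{Itrace}
I_{N_1,\dots,N_r}=\langle\Psi^0_{N_1}\cdots\Psi^0_{N_r}\rangle_q .
\end{equation}

The function $\alpha_j^+-\alpha_j^-$ is smooth on the torus of integration, and $V_N$ is absolutely continuous in each variable. We may thus integrate by parts in Lemma \ref{vertex}, which gives $t\,\partial_u\Psi_N^t=[\Psi_N^t,M]$. Define operators $C_m^t$ recursively by
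\begin{equation}\label{newton}
N\Psi_N^t=\sum_{m=1}^N\Psi^t_{N-m}C_m^t .
\end{equation}
They are noncommutative polynomials in the $\Psi^t_N$, so they satisfy the same differential equation.

\subsection{Reduction to clusters}

For $0<\re\beta<1$, consider the local field
\begin{equation}\label{calG}
\mathcal G(m;x)=\frac1{mu}\int\bigg(\prod_{k,l=1}^m\frac{\vs_*(uy_{kl})}{\vs_*(uy_{kl}+u)}\bigg)^\beta\,W(x+uy_1,\dots,x+uy_m)\,d\mu_m(y).
\end{equation}
By Lemma \ref{conv}, the matrix elements of $u\,\mathcal G(m;x)$ are holomorphic in $\beta$ and in small $u$.

\begin{prop}\label{cluster}
For $0<\re\beta<1$, $t\in\mathbb Z$, and small $u$ with $\re u>0$,
\[
C_m^t=(-1)^{m-1}\,mZ_m\,u^{m(1-\beta)}\,\mathcal G_{mt}(m).
\]
\end{prop}
\begin{proof}
By analytic continuation in $\beta$, we may assume $0<\beta<m^{-2}$. Consider a product $\Psi^t_{N_1}\cdots\Psi^t_{N_r}$ with $N=\sum N_k\le m$. Let $u\to\ii\sigma$, where $0<\sigma<\pi/m$, and let all the cycles tend to $\re x=0$. There are fewer than $m^2$ singular factors, each with exponent $-\beta$. By H\"older's inequality, the integrands are bounded in $L^p$ for some $p>1$. So we can pass to the limit under the integral.

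Call two points $\ii\xi,\ii\xi'$ a \emph{close pair} if $0<\xi'-\xi<\sigma$ modulo $2\pi$, and call $\ii\xi'$ its upper point. The limiting phases follow from
\[
\arg(1-e^{-\ii\xi})=\frac\pi2\sgn\xi-\frac\xi2,\qquad 0<|\xi|<2\pi .
\]
A pair that is not close contributes $|\Delta_0|^\beta$. A close pair contributes $e^{\pi\ii\beta}|\Delta_0|^\beta$ if its upper point comes from a factor $\Psi$ strictly to the left of the factor of its lower point. Every other close pair contributes $e^{-\pi\ii\beta}|\Delta_0|^\beta$.

Put $v=e^{2\pi\ii\beta}$. For a finite set $S$ of points on the circle, let $\nu_x(S)$ count the close pairs with upper point $x$ and lower point in $S$. Functions of finite sets have an associative product
\[
(f*g)(T)=\sum_{S\subseteq T}f(T\setminus S)\,g(S)\prod_{x\in T\setminus S}v^{\nu_x(S)} .
\]
Let $1_N$ be the indicator of sets of size $N$. The phases above show that the limit of $\Psi^t_{N_1}\cdots\Psi^t_{N_r}$ is obtained by inserting $1_{N_1}*\dots*1_{N_r}$ in the limiting integral for $\Psi^t_N$. Hence the limit of $C_m^t$ is obtained by inserting the function $\chi_m$ determined by
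\begin{equation}\label{chi}
N\cdot1_N=\sum_{k=1}^N1_{N-k}*\chi_k,\qquad N\leq m .
\end{equation}

A set $T$ of at most $m$ points has a gap longer than $\sigma$. Cut the circle there to order $T$. We claim that for nonempty $S\subseteq T$,
\[
\chi_{|S|}(S)=\prod_{x\in S,\ x\ne\min S}\big(1-v^{\nu_x(S)}\big).
\]
The right side does not depend on the cut, since it omits one point with $\nu_x(S)=0$. To verify \eqref{chi}, fix $\min S$ and go through the later points of $T$ in order. Each is either put in $S$, with weight $1-v^{\nu_x(S)}$, or left out, with weight $v^{\nu_x(S)}$. The exponent depends only on earlier choices, so the total weight is $1$. There are $N$ choices of $\min S$, which proves the claim.

Thus $\chi_m$ is supported on sets of the form $\{x+uy_k\}$, where $y_1<\dots<y_m$, $\sum y_k=0$, and all gaps are less than $1$. On this support, use
\[
e^{-\pi\ii\beta\nu}(1-v^\nu)=-2\ii\sin(\pi\beta\nu),\qquad \prod_jdx_j=u^{m-1}dx\,dy,
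\]
\[
\vs(u)^{-\beta}=u^{-\beta}\vs_*(u)^{-\beta},\qquad |\Delta_0(uy)|=|1-y^{-2}|^{-1}\frac{\vs_*(uy)^2}{\vs_*(uy+u)\,\vs_*(uy-u)} .
\]
Substitution gives the asserted identity at $u=\ii\sigma$. Both sides are holomorphic for small $u$ with $\re u>0$, and continuous up to a segment of the imaginary axis on which they agree. So they agree throughout.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{density}
For $0<\beta<1$ and every $m\ge1$, the measure $\mu_m$ has total mass $1$, and $G(m;x)=\mathcal G(m;x)$.
\end{thm}
\begin{proof}
By Proposition \ref{cluster}, $C_m^0$ acts on $\mathcal F_0$ by the scalar
\[
(-1)^{m-1}Z_m\,u^{m(1-\beta)-1}\Big(\int d\mu_m+O(u)\Big).
\]
Lemma \ref{mass} gives $\int d\mu_m=1$ for $1-1/m<\beta<1$. By analyticity, this holds for $0<\beta<1$. It follows that $\mathcal G(m;x)=(mu)^{-1}+J(x)+O(u)$.

Let $t\ne0$. By Proposition \ref{cluster}, $\mathcal G_{mt}(m)$ solves the regular equation in \eqref{ode}, with initial value $J_{mt}$. Therefore $\mathcal G_{mt}(m)=G_{mt}(m)$. For $k\geq1$, the vectors $b\in(\mathbb Z\setminus0)^k$ with $\sum b_j\in m\mathbb Z\setminus0$ are Zariski dense. So the polynomial symbols of the two fields agree for all $k\ge1$.

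For both fields, the symbol with $k=1$, evaluated at $b=0$, is $mu$ times the symbol with $k=0$. For $\mathcal G$ this is immediate from \eqref{calG}. For $G$ it is the string equation, since $\DR_g(0,0)$ is the pullback of $\DR_g(0)$. Thus the symbols with $k=0$ agree too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{density} and \eqref{wick} give $\langle G(m_1;x_1)\cdots G(m_n;x_n)\rangle_q=\varphi_m^\beta$. Now apply Theorem \ref{general} and \eqref{stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The $G_0(m)$ commute. For $0<\beta<1$, equation \eqref{newton}, Proposition \ref{cluster} and Theorem \ref{density} therefore give
\begin{equation}\label{expo}
\sum_{N\geq0}w^Nu^{N(\beta-1)}\Psi_N^0=\exp\sum_{m\ge1}(-1)^{m-1}Z_m\,w^m\,G_0(m).
\end{equation}

We extend this to $\re\beta>0$. By \eqref{ode} with $t=1$, each symbol of $u^{N(\beta-1)}\Psi_N^1$ continues holomorphically to $\{|u|<\varepsilon\}\times\{\re\beta>0\}$, for some $\varepsilon>0$. Explicitly,
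\[
\Psi_N^t(b)=\frac1{N!}\prod_j\frac{\vs(b_ju)}{b_j}\oint\!\cdots\!\oint e^{t\sum x_i}\,\Theta_{N,0}^\beta\prod_j\mathsf p_{b_j}.
\]
Since $e^{-\sum x_i}$ is a polynomial in $\mathsf p_1,\dots,\mathsf p_N$, each symbol of $\Psi^0_N$ is a finite combination of symbols of $\Psi_N^1$. The coefficients are meromorphic in $u$ and independent of $\beta$. Hence the symbols of $u^{N(\beta-1)}\Psi^0_N$ are meromorphic at $u=0$, with Laurent coefficients holomorphic in $\re\beta>0$. The Laurent coefficients on the right of \eqref{expo} are holomorphic there too. So \eqref{expo} holds for all $\re\beta>0$.

Multiply the identities \eqref{expo} for $w=w_1,\dots,w_r$ and apply $\langle-\rangle_q$. By \eqref{Itrace} and \eqref{stat}, the part of degree $N$ is \eqref{eqmain2}.
\end{proof}

\begin{rem}\label{remone}
By Theorem \ref{density}, the coefficients of $\varphi_m^\beta$ are Laurent polynomials in $\beta$. So \eqref{eqmain1} continues to every $\beta\ne0$. At $\beta=1$ we have $\cc=1$, and for dimension reasons $G(m;x)$ depends on $m$ and $u$ only through $z=mu$. The case $m=1$ of \eqref{calG} then gives
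\[
G(m;x)=\vs(z)^{-1}\,\no{\exp\int_{x-z/2}^{x+z/2}J}.
\]
By Wick's theorem, $\varphi_m^1$ is the integrand of \eqref{zhou} at $z_i=m_iu$.
\end{rem}

\begin{ex}
If all $m_i=1$, there is no integration over clusters. Since $\Delta(x)^{-1}=\theta(u)^2(\wp(u)-\wp(x))$, we obtain
\[
F^\beta(\omega,\dots,\omega;1,\dots,1)=\frac{u^{n(\beta-1)}}{\theta(u)^{\beta n^2}}\int_{A^n}\prod_{i<j}\big(\wp(u)-\wp(x_i-x_j)\big)^{-\beta}\prod_i\frac{dx_i}{2\pi\ii}.
\]
For $n=1$ this is an elliptic analogue of the one-point formula of \cite{FP}, and we claim no novelty for that case.
\end{ex}

\begin{ex}
In terms of the gap $y\in(0,1)$, the measure $\mu_2$ is proportional to $y^{2\beta}(1-y^2)^{-\beta}dy$. Theorem \ref{main1} gives
\[
2u\,F^\beta(\omega;2)\big|_{q=0}=1-\frac\beta6u^2+\frac{6\beta^2+\beta}{360}u^4+\cdots.
\]
With a non-stationary insertion, it gives
\[
F^\beta(1,\omega;1,1)=\frac{u^{2\beta-2}}{2\,\theta(u)^{2\beta}}\Res_{x=0}\,x\,\Delta(x)^\beta,
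\]
where $\Delta^\beta$ is first expanded in $u$. The coefficient of $u^4q^0$ here is $(23\beta^3+5\beta^2)/2880$. Both genus two coefficients agree with a direct computation from $\int_{\Mb_{2,1}}\lambda_2\psi^2=7/5760$ and $\int_{\Mb_{2,1}}\lambda_1\lambda_2\psi=1/2880$, using the string and dilaton equations.
\end{ex}

\appendix
\section{Evaluation of the constant $Z_m$}\label{app}

On $\mathcal F_0$, the operator $\Psi_N^0$ is the partition function of a gas studied by Gaudin \cite{Gau} and Forrester \cite{For}. We do not claim its cluster coefficients as new. We prove the statement we need by an expansion in Jack polynomials, a method used for similar gases in \cite{FLS}.

\begin{lem}\label{mass}
Let $1-1/m<\beta<1$. As $u\to0^+$, the scalar $C_m^0|_{\mathcal F_0}$ is asymptotic to $(-1)^{m-1}Z_mu^{m(1-\beta)-1}$.
\end{lem}
\begin{proof}
We use Jack polynomials in $N$ variables with parameter $1/\beta$. By \cite[VI.10]{Mac}, they satisfy $\prod_{i,j}(1-a_ib_j)^{-\beta}=\sum_\rho P_\rho(a)Q_\rho(b)$ and
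\[
\frac1{N!}\oint\!\cdots\!\oint P_\rho(e^x)Q_\rho(e^{-x})\prod_{i\ne j}(1-e^{x_{ij}})^\beta=\prod_{i=1}^N\frac{\Gamma(\ell_i+\beta)}{\Gamma(\beta)\Gamma(\ell_i+1)},\qquad \ell_i=\rho_i+\beta(N-i).
\]
Thus $\Psi_N^0|_{\mathcal F_0}$ is the sum over $\rho$ of this product times $e^{-u\sum(\ell_i+\beta/2)}$. Euler's beta integral gives
\[
\frac{\Gamma(\ell+\beta)}{\Gamma(\beta)\Gamma(\ell+1)}=\int_0^\infty e^{-s(\ell+\beta/2)}d\varrho(s),\qquad d\varrho(s)=\frac{\vs(s)^{-\beta}ds}{\Gamma(\beta)\Gamma(1-\beta)}.
\]
Summing the geometric series, we get $\Psi_N^0|_{\mathcal F_0}=\frac1{N!}\int\Phi_N(s_1+u,\dots,s_N+u)\prod d\varrho(s_i)$, where
\[
\Phi_N(z)=\sum_{\text{permutations of }z}\ \prod_{k=1}^N\frac{e^{-\beta(N-k+1/2)z_k}}{1-e^{-(z_1+\dots+z_k)}} .
\]
Define cumulants $K_m$ by $\Phi_N=\sum_{P\in\Pi_{[N]}}\prod_{S\in P}K_{|S|}((z_i)_{i\in S})$. By \eqref{newton} and the exponential formula,
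\begin{equation}\label{cum}
C_m^0|_{\mathcal F_0}=\frac1{(m-1)!}\int K_m(s_1+u,\dots,s_m+u)\prod_id\varrho(s_i).
\end{equation}

Write $z_S=\sum_{i\in S}z_i$. We claim that $\widetilde K=(1-e^{-z_{[m]}})K_m$ has no pole along any hyperplane $z_S=0$, and that
\[
\widetilde K(0)=U_m:=\prod_{k=1}^{m-1}(k-m\beta).
\]
Suppose first that $\beta$ is a positive integer. Then $\Phi_N$ is the sum of $e^{-\sum z_i(\ell_i+\beta/2)}$ over $\ell\in\mathbb Z_{\ge0}^N$ with $|\ell_i-\ell_j|\ge\beta$ for $i\neq j$. This is a lattice gas of hard rods. In its Mayer expansion, the connected weight is translation invariant and has finite support modulo translation. So $\widetilde K$ is a finite sum of exponentials, and $\widetilde K(0)/m!$ is the coefficient of $w^m$ in the pressure at activity $w$.

The partition function on $R$ sites satisfies $\Xi_R=\Xi_{R-1}+w\,\Xi_{R-\beta}$. So the pressure is $\log\xi$, where $\xi=1+w\xi^{1-\beta}$. Lagrange inversion gives $[w^m]\log\xi=U_m/m!$, which proves the claim for integer $\beta$. For general $\beta$, the function $K_m\prod_{S\neq\emptyset}z_S$ is holomorphic at $0$, with Taylor coefficients polynomial in $\beta$. The claim therefore follows from the integer case.

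The function $\widetilde K$ is bounded on $\mathbb R_{\ge0}^m$. To see this, apply the maximum principle on a circle $z+\epsilon(1,\dots,1)$, with radius $|\epsilon|\le1/m$ chosen at a fixed distance from all the numbers $z_S/|S|$. Every term of $\widetilde K$ is uniformly bounded on such a circle.

Hence the region $\sum s_i\geq1$ contributes $O(1)$ to \eqref{cum}. This is negligible, since $m(1-\beta)<1$. In the remaining region, rescale $s$ by $u$. By dominated convergence, $u^{1-m(1-\beta)}C_m^0|_{\mathcal F_0}$ tends to
\[
\frac{U_m}{(m-1)!\,\Gamma(\beta)^m\Gamma(1-\beta)^m}\int_{\mathbb R_{>0}^m}\frac{\prod_i s_i^{-\beta}\,ds}{m+\sum_i s_i}
=\frac{U_m\,\Gamma(m\beta-m+1)\,m^{m(1-\beta)}}{m!\,\Gamma(\beta)^m}=(-1)^{m-1}Z_m .\qedhere
\]
\end{proof}

\end{document}
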